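\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ug}{\mathcal U(\mathfrak g)}
\newcommand{\one}{\mathbf 1}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On ideals stable under differential operators]
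{On ideals stable under differential operators \\ on multiplicity-free affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary multiplicity-free affine variety~$X$, we describe all ideals of $\CC[X]$ that are stable under the differential operators on~$X$. The description uses only the weight monoid and the spherical roots. It answers, for this class of varieties, the question of Levasseur and Stafford of when $\CC[X]$ is a simple module over its ring of differential operators. The main ingredient is a Bernstein--Sato equation with negative rational roots for Borel semi-invariant functions on singular affine spherical varieties. We also show that the global sections of a divisorial sheaf on a spherical variety, if nonzero, form a simple module over the differential operators of that sheaf.
\end{abstract}

\maketitle

\section{Introduction}

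All varieties and algebraic groups in this paper are defined over~$\CC$.

Let $X$ be an irreducible affine variety and let $\DD(X)$ be its ring of differential operators. The $\DD(X)$-submodules of $\CC[X]$ are ideals, which we call \textit{$\DD$-stable}. The variety $X$ is said to be \textit{$\DD$-simple} if $0$ and $\CC[X]$ are the only $\DD$-stable ideals. Smooth varieties are $\DD$-simple, whereas the cone over a smooth plane cubic is not~\cite{BGG}. Levasseur and Stafford asked which singular varieties have this property \cite[Question~0.13.3]{LS89}. It is not enough to have Gorenstein rational singularities: answering a question of Hsiao~\cite{Hsi}, Mallory~\cite{Ma} showed that the cone over a smooth cubic surface is not $\DD$-simple.

Most positive results come from group actions. Direct summands of regular domains are $\DD$-simple \cite[Proposition~3.1]{Sm}, which covers normal affine toric varieties and all quotients of smooth affine varieties by reductive groups. For affine toric varieties that are not necessarily normal, the structure of the $\DD(X)$-module $\CC[X]$ was determined by Saito and Traves~\cite{ST}. Building on work of Bezrukavnikov, Braverman, and Positselskii~\cite{BBP} on the basic affine space, Levasseur and Stafford~\cite{LS06} proved $\DD$-simplicity for a large class of $S$-varieties, that is, orbit closures of sums of highest weight vectors.

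Toric varieties and $S$-varieties belong to one natural class. Let $G$ be a connected reductive group with a Borel subgroup~$B$. An irreducible affine $G$-variety $X$ is \textit{multiplicity-free} if
\[
\CC[X] = \bigoplus_{\lambda \in \Gamma} R_\lambda,
\]
where $\Gamma$ is a set of dominant weights and $R_\lambda$ is a simple $G$-module with highest weight~$\lambda$. The set $\Gamma$ is the \textit{weight monoid} of~$X$. The normal varieties in this class are the affine \textit{spherical} varieties. Every multiplicity-free affine variety degenerates to the $S$-variety with the same weight monoid, and the difference between the two is recorded by the set $\Sigma_X$ of \textit{spherical roots}. However, $\DD$-simplicity need not pass from the special fiber of a family to the general one, so the results on $S$-varieties do not carry over.

In this paper, we determine all $\DD$-stable ideals of all multiplicity-free affine $G$-varieties. The reflections in the spherical roots generate the \textit{little Weyl group}~$W_X$, which has a $\rho$-shifted action $\chi \mapsto w * \chi$ on the vector space~$\CC\Gamma$ (see \S\,\ref{subsec_Weyl}). Following Saito~\cite{Sai}, for a face $\Phi$ of $\Gamma$ and $\chi \in \CC\Gamma$ we put
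\[
E_\Phi(\chi) = \lbrace \delta \in \CC\Phi \mid \chi + \delta \in \Gamma + \ZZ\Phi \rbrace.
\]
Our main result (Theorem~\ref{thm_main}) states that, for $\lambda, \mu \in \Gamma$,
\[
R_\mu \subset \DD(X) R_\lambda \quad \Longleftrightarrow \quad E_\Phi(w * \lambda) \subset E_\Phi(w * \mu) \ \text{ for all } \Phi \text{ and all } w \in W_X.
\]
When $G$ is a torus, this is the description of Saito and Traves. In general it has the following consequences:
\begin{enumerate}
\item
there are only finitely many $\DD$-stable ideals (see Corollary~\ref{crl_finite});

\item
the lattice of $\DD$-stable ideals is not determined by $\Gamma$ alone (see Example~\ref{exm_nonnormal}).
\end{enumerate}
For $\DD$-simplicity itself we obtain a shorter criterion: $X$ is $\DD$-simple if and only if the finite set $W_X * 0$ does not meet the Zariski closure of $(\ZZ\Gamma \cap \QQ^+\Gamma) \setminus \Gamma$ (see Theorem~\ref{thm_criterion}).

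The difficulty lies in producing differential operators that lower the highest weight. We obtain them from a functional equation (Theorem~\ref{thm_BS}). If $f_1, \ldots, f_p$ are $B$-semi-invariant regular functions on an affine spherical variety~$X$, then
\[
P(s)\, f_1^{s_1+1} \cdots f_p^{s_p+1} = b(s)\, f_1^{s_1} \cdots f_p^{s_p}
\]
for some $P \in \DD(X)[s_1, \ldots, s_p]$ and some product $b$ of rational linear factors that are positive for $s_1, \ldots, s_p \ge 0$. In particular, affine spherical varieties are $\DD$-simple. On smooth varieties such equations are due to Kashiwara~\cite{Ka}, Sabbah~\cite{Sab}, and Gyoja~\cite{Gy}; see~\cite{LY} for a study of the smooth spherical case. On singular varieties they may fail to exist, and when they exist the roots of $b$ may be zero or positive~\cite{AHJ}. Bernstein--Sato polynomials are known to exist on direct summands of polynomial rings~\cite{AHN}, and Hsu~\cite{Hsu} recently constructed them on Braverman--Kazhdan spaces.

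Our proof transports the functions $f_j$ to the basic affine space of~$G$, where the theorem of Sabbah and Gyoja applies locally. The Casimir argument of Beilinson and Bernstein~\cite{BeB} turns the local equations into a global one. We then show that the global equation comes from a differential operator on the open $G$-orbit of~$X$, and we remove the poles of this operator by means of Knop's Harish-Chandra isomorphism~\cite{Kn94}. No classification results are used.

\subsection*{Organization of the paper}
The notation is fixed in \S\,\ref{sec_notation}. In \S\S\,\ref{sec_MF},\,\ref{sec_DO} we gather the facts we need on multiplicity-free varieties and on differential operators. The functional equation is proved in \S\,\ref{sec_BS}, and the $\DD$-stable ideals are described in \S\,\ref{sec_ideals}. In \S\,\ref{sec_applications} we prove the $\DD$-simplicity criterion, treat degenerations and non-affine spherical varieties, and work out examples.

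\section{Notation and conventions}
\label{sec_notation}

Closures are taken in the Zariski topology, and differential operators are understood in the sense of Grothendieck. A group acting on a variety acts on functions by $(g \cdot f)(x) = f(g^{-1}x)$.

$\ZZ^+$ and $\QQ^+$ are the sets of non-negative integers and non-negative rational numbers;

$G$ is a connected reductive group, $\mathfrak g$ is its Lie algebra, and $\Ug$ is the enveloping algebra;

$B = TU$ is a Borel subgroup of $G$ with maximal torus $T$ and unipotent radical~$U$;

$\mathfrak X(T)$ is the character group of $T$ (and of~$B$), and $\mathfrak t^* = \mathfrak X(T) \otimes \CC$;

$(\cdot\,,\,\cdot)$ is a rational inner product on $\mathfrak X(T) \otimes \QQ$ invariant under the Weyl group, and $\|\cdot\|$ is its norm;

$\rho$ is half the sum of the positive roots;

$V(\lambda)$ is the simple $G$-module of highest weight~$\lambda$, with highest weight vector~$v_\lambda$;

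$\DD(Y)$ is the ring of global differential operators on a variety~$Y$.

For functions $f_1, \ldots, f_p$ and $s = (s_1, \ldots, s_p)$ we write $f^s = f_1^{s_1} \cdots f_p^{s_p}$, and we put $\one = (1, \ldots, 1)$.

A polynomial in $s$ is called \textit{positive} if it is a product of factors $a_0 + a_1s_1 + \ldots + a_ps_p$ with $a_0, \ldots, a_p \in \QQ^+$ and $a_0 > 0$.

A \textit{face} of a finitely generated monoid $\Gamma \subset \mathfrak X(T)$ is the intersection of $\Gamma$ with a face of the cone $\QQ^+\Gamma$.

\section{Generalities on multiplicity-free varieties}
\label{sec_MF}

In this section $X$ is a multiplicity-free affine $G$-variety with weight monoid~$\Gamma$. A general reference for the facts recalled here is~\cite{Tim}.

\subsection{Weights and valuations}
\label{subsec_weights}

The monoid $\Gamma$ is finitely generated, and $X$ has an open $B$-orbit. Let $O$ be the open $G$-orbit of~$X$. It is a quasi-affine spherical variety, and $\CC[O]$ is a multiplicity-free $G$-module. We let $R_\lambda \subset \CC[O]$ be the simple submodule with highest weight~$\lambda$, or zero if there is none, and we denote by $\pr_\lambda \colon \CC[O] \to R_\lambda$ the equivariant projection.

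Put $\Lambda = \ZZ\Gamma$ and $\mathfrak a = \CC\Gamma \subset \mathfrak t^*$. The lattice $\Lambda$ consists of the weights of the $B$-semi-invariant rational functions on~$O$, and such a function is determined by its weight up to a scalar. The normalization $\widetilde X$ of $X$ is an affine spherical variety with open orbit $O$ and weight monoid
\[
\Gamma^\sat = \Lambda \cap \QQ^+\Gamma.
\]

The $G$-invariant $\QQ$-valued valuations of $\CC(O)$, restricted to $B$-semi-invariant functions, form a cone $\mathcal V \subset \Hom(\Lambda, \QQ)$. The \textit{spherical roots} of $X$ form the minimal set $\Sigma_X$ of primitive elements of $\Lambda$ such that
\[
\mathcal V = \lbrace v \mid \langle v, \sigma \rangle \le 0 \text{ for all } \sigma \in \Sigma_X \rbrace.
\]
A linear form on $\Lambda$ defines an invariant valuation of $\CC[X]$ exactly when it is non-positive on all elements $\lambda + \mu - \nu$ with $\lambda, \mu, \nu \in \Gamma$ and $R_\nu \subset R_\lambda R_\mu$ (compare \cite[Lemma~5.1]{Kn91}). These elements therefore generate the cone $\QQ^+\Sigma_X$. In particular, every spherical root is a non-negative combination of simple roots of~$G$.

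Each $G$-stable prime divisor $E$ of $\widetilde X$ defines an element $v_E \in \mathcal V$ with integer values on~$\Lambda$. Since $\widetilde X$ is normal,
\begin{equation} \label{eqn_divisors}
\Gamma^\sat = \lbrace \lambda \in \Lambda \mid R_\lambda \ne 0 \text{ and } \langle v_E, \lambda \rangle \ge 0 \text{ for all } E \rbrace.
\end{equation}

\subsection{The little Weyl group}
\label{subsec_Weyl}

By~\cite{Br90}, the orthogonal reflections in the elements of $\Sigma_X$ generate a finite group $W_X$ of automorphisms of~$\Lambda$, and $\Sigma_X$ is a set of simple roots for~$W_X$. Let $\rho_X$ be the orthogonal projection of $\rho$ to $\QQ\Gamma$. The \textit{shifted action} of $W_X$ on $\mathfrak a$ is
\[
w * \chi = w(\chi + \rho_X) - \rho_X.
\]

\begin{lemma} \label{lemma_Weyl}
Let $\lambda, \mu \in \Lambda$ be dominant weights, $w, w' \in W_X$, and $v \in \mathcal V$.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
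\item \label{lemma_Weyl_a}
$\langle v, w\lambda \rangle \ge \langle v, \lambda \rangle$ and $\langle v, w * 0 \rangle \ge 0$.

\item \label{lemma_Weyl_b}
If $w \ne w'$ then $\| w' * \mu - w * \lambda \| > \| \mu - \lambda \|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma \in \Sigma_X$ we have $(\sigma, \lambda) \ge 0$, $(\sigma, \mu) \ge 0$, and $(\sigma, \rho_X) = (\sigma, \rho) > 0$.

(\ref{lemma_Weyl_a}) It follows that $\lambda - w\lambda$ and $\rho_X - w\rho_X$ lie in $\QQ^+\Sigma_X$, where $v$ is non-positive.

(\ref{lemma_Weyl_b}) We may assume $w = 1$. Then $(\mu + \rho_X) - w'(\mu + \rho_X)$ is a nonzero element of $\QQ^+\Sigma_X$, so its inner product with $\lambda + \rho_X$ is positive. This is equivalent to the claim.
\end{proof}

\subsection{Translates of the weight monoid}

For $\nu \in \Lambda$, a face $\Phi$ of~$\Gamma$, and $\chi \in \mathfrak a$, we put
\[
\Omega(\nu) = \lbrace \gamma \in \Gamma \mid \gamma + \nu \notin \Gamma \rbrace, \qquad
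E_\Phi(\chi) = \lbrace \delta \in \CC\Phi \mid \chi + \delta \in \Gamma + \ZZ\Phi \rbrace.
\]
The next lemma is known from the toric theory \cite{Sai, ST}. We include its short proof.

\begin{lemma} \label{lemma_Omega}
For $\chi \in \mathfrak a$ and $\nu \in \Lambda$, one has $\chi \notin \overline{\Omega(\nu)}$ if and only if $E_\Phi(\chi) \subset E_\Phi(\chi + \nu)$ for all faces $\Phi$ of\,~$\Gamma$.
\end{lemma}

\begin{proof}
Note that $\Gamma + \ZZ\Phi = \Gamma - \Phi$. The set $\Gamma \setminus \Omega(\nu)$ spans an ideal $I$ of the semigroup algebra $\CC[\Gamma]$. A $\Lambda$-graded prime filtration of $\CC[\Gamma]/I$ shows that $\Omega(\nu)$ is a finite union of sets $\gamma + \Phi$ with $\Phi$ a face. If $\chi$ lies in the closure $\gamma + \CC\Phi$ of one of them, then $\gamma - \chi \in E_\Phi(\chi)$. As $\gamma + \nu + \Phi$ does not meet~$\Gamma$, we have $\gamma - \chi \notin E_\Phi(\chi + \nu)$.

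Conversely, let $\delta \in E_\Phi(\chi) \setminus E_\Phi(\chi + \nu)$. After adding an element of $\Phi$ to~$\delta$, we may assume that $\gamma = \chi + \delta$ lies in~$\Gamma$. Then $\gamma + \Phi \subset \Omega(\nu)$, and the closure of this set contains~$\chi$.
\end{proof}

\section{Generalities on differential operators}
\label{sec_DO}

\subsection{Operators on multiplicity-free varieties}
\label{subsec_DO_MF}

We keep the notation of \S\,\ref{sec_MF}. The ring $\DD(X)$ consists of the operators in $\DD(O)$ that preserve $\CC[X]$. It contains the image of~$\Ug$, so every $\DD$-stable ideal is a sum of some of the modules~$R_\lambda$.

The $G$-module $\DD(O)$ is rational. If $P$ lies in a finite-dimensional submodule $W \subset \DD(O)$ and $N$ is the set of weights of $W$ belonging to~$\Lambda$, then
\begin{equation} \label{eqn_shifts}
P R_\gamma \subset \bigoplus_{\nu \in N} R_{\gamma + \nu} \quad \text{for all } \gamma,
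\end{equation}
because every highest weight of $W \otimes V(\gamma)$ is the sum of $\gamma$ and a weight of~$W$.

Put $Z = \DD(O)^G$ and let $P \mapsto P^\natural$ be the equivariant projection $\DD(O) \to Z$. On a nonzero module $R_\gamma$, the operator $P^\natural$ acts by the scalar
\begin{equation} \label{eqn_trace}
\tr (\pr_\gamma P|_{R_\gamma}) / \dim R_\gamma.
\end{equation}

\begin{theorem}[\cite{Kn94}] \label{thm_Knop}
Every $z \in Z$ acts on the $B$-semi-invariant rational functions of weight $\chi \in \Lambda$ by a scalar $z(\chi)$ depending polynomially on~$\chi$. This identifies $Z$ with the algebra of polynomials on $\mathfrak a$ that are invariant under the shifted action of\,~$W_X$.
\end{theorem}

In~\cite{Kn94}, $W_X$ is realized as a subgroup of the Weyl group of $G$ that preserves $\rho + \mathfrak a$. Such a subgroup fixes $\rho - \rho_X$, which gives the formulation above. Since $W_X$ is a reflection group, $\CC[\mathfrak a]$ is a free $Z$-module of finite rank.

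\subsection{Functional equations on smooth varieties}

Let $F_1, \ldots, F_p$ be nonzero regular functions on a smooth irreducible variety~$Y$. The ring $\DD(Y)[s]$ acts on the space of formal expressions $\CC(Y)[s]F^s$ by the usual rules of differentiation. Two such expressions are equal as soon as they agree for all $s \in (\ZZ^+)^p$.

\begin{theorem}[\cite{Ka, Sab, Gy}] \label{thm_SG}
If\, $Y$ is smooth and affine, then there is a positive polynomial $b$ such that $b(s)F^s \in \DD(Y)[s]F^{s + \one}$.
\end{theorem}

The relation between the algebraic and the local analytic versions of this statement is recalled in \cite[\S\,1]{BVV}.

\subsection{Operators on the basic affine space}
\label{subsec_GU}

We regard functions on $G/U$ as right $U$-invariant functions on~$G$, with $G$ and $\mathfrak g$ acting by left translations. A rational function $\psi$ has \textit{degree} $\theta \in \mathfrak X(T)$ if $\psi(gb) = \theta(b)\psi(g)$ for all $b \in B$. One has
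\[
A := \CC[G/U] = \bigoplus_{\theta \text{ dominant}} A_\theta,
\]
where the space $A_\theta$ of regular functions of degree $\theta$ is spanned by the coordinates of the map $g \mapsto gv_\theta$. Moreover, $A_\theta A_\eta = A_{\theta + \eta}$ for dominant $\theta$ and~$\eta$.

\begin{theorem}[\cite{BoB}] \label{thm_BoB}
Suppose that $P \in \DD(G/U)$ commutes with the right action of~$T$. Then there is $u \in \Ug \otimes \CC[\mathfrak t^*]$ such that, for every~$\theta$, the operator $P$ acts on the rational functions of degree $\theta$ as $u(\theta) \in \Ug$.
\end{theorem}

For a dominant weight $\nu$, let $\nu, \nu - \gamma_2, \ldots, \nu - \gamma_d$ be the weights of $V(\nu)$, counted with multiplicities. Each $\gamma_k$ is a nonzero sum of positive roots. We put
\begin{equation} \label{eqn_c}
c_\nu(\theta) = \prod_{k=2}^d \bigl( 2(\theta + \rho, \gamma_k) + (\gamma_k, \gamma_k) \bigr).
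\end{equation}
The following lemma is a form of the Casimir argument of~\cite{BeB}; closely related operators appear in \cite{BBP, LS06}.

\begin{lemma} \label{lemma_Casimir}
Let $a_1, \ldots, a_d$ be a basis of~$A_\nu$. There exist elements $u_{ij} \in \Ug \otimes \CC[\mathfrak t^*]$ with the following property. If rational functions $\psi$ and $\psi_{ij}$ of degree $\theta$ satisfy $a_i\psi = \sum_j a_j\psi_{ij}$ for all~$i$, then
\[
c_\nu(\theta)\psi = \sum_{i,j} u_{ij}(\theta)\psi_{ij}.
\]
\end{lemma}

\begin{proof}
Put $V = V(\nu)$ and write $e(g) = gv_\nu = \sum_i a_i(g)v_i$, where $v_1, \ldots, v_d$ is a basis of~$V$. Let $C \in \Ug$ be the Casimir element. Its left and right actions on functions on $G$ coincide, so it acts on the rational functions of degree $\eta$ by the scalar $\kappa(\eta) = (\eta, \eta + 2\rho)$.

Let $G$ act diagonally on the $V$-valued rational functions $\varphi$ of degree $\theta + \nu$, and consider the operator
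\[
\Pi = \prod_{k=2}^d (\kappa(\theta + \gamma_k) - C).
\]
The substitution $\varphi'(g) = g^{-1}\varphi(g)$ turns the diagonal action into left translation. Choose a $B$-stable flag $\CC v_\nu = V_1 \subset \ldots \subset V_d = V$, and number the $\gamma_k$ so that $V_k/V_{k-1}$ has weight $\nu - \gamma_k$. If $\varphi'$ takes values in $V_k$ with $k \ge 2$, then its image in $V_k/V_{k-1}$ has degree $\theta + \gamma_k$. Hence $(\kappa(\theta + \gamma_k) - C)\varphi'$ takes values in~$V_{k-1}$. It follows that $\Pi\varphi$ is always the product of $e$ and a function of degree~$\theta$. As $e$ is $G$-invariant, we also have $\Pi(\psi e) = c_\nu(\theta)\psi e$.

For a function $\xi$ of degree~$\theta$, define $P_{ij}\xi$ by
\[
\Pi(a_j \xi v_i) = (P_{ij}\xi)\, e.
\]
Polynomials in $\theta$ act on $\xi$ through the infinitesimal right action of~$T$. The left-hand side is therefore given by a $V$-valued differential operator on $G/U$ that does not depend on~$\theta$. Since $G/U$ is quasi-affine and $e$ vanishes nowhere, $P_{ij}$ is a regular differential operator on $G/U$. It preserves degrees, so Theorem~\ref{thm_BoB} represents it by an element~$u_{ij}$. It remains to apply $\Pi$ to the equality $\psi e = \sum_{i,j} a_j \psi_{ij} v_i$.
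\end{proof}

\section{Functional equations on affine spherical varieties}
\label{sec_BS}

\subsection{The statement}
\label{subsec_BS_statement}

This section is devoted to the following result.

\begin{theorem} \label{thm_BS}
Let $X$ be an affine spherical $G$-variety and let $f_1, \ldots, f_p \in \CC[X]$ be nonzero $B$-semi-invariant functions. Then there exist $P \in \DD(X)[s]$ and a positive polynomial $b$ such that
\[
P(s) f^{s + \one} = b(s) f^s.
\]
\end{theorem}

\begin{corollary} \label{crl_normal}
Every affine spherical $G$-variety is $\DD$-simple.
\end{corollary}

\begin{proof}
A nonzero $\DD$-stable ideal is $G$-stable, so it contains a nonzero $B$-semi-invariant function~$f$. Theorem~\ref{thm_BS} with $p = 1$ shows that it contains $P(0)f = b(0) \ne 0$.
\end{proof}

If Theorem~\ref{thm_BS} holds for a list of functions, then it holds for every sublist: set the extra variables equal to zero and compose $P$ with multiplication by the extra functions. For the rest of this section we therefore assume that the weights $\lambda_1, \ldots, \lambda_p$ of $f_1, \ldots, f_p$ generate~$\Gamma$.

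Put $S = \CC[s]$, $\lambda(s) = \sum_j s_j\lambda_j$, and $\lambda = \lambda(\one)$. The surjection $s \mapsto \lambda(s)$ from $\CC^p$ to $\mathfrak a$ gives inclusions
\[
Z \subset \CC[\mathfrak a] \subset S,
\]
and $S$ is a free $Z$-module.

Fix a point $x_0 \in O$ and let $H$ be its stabilizer. The function $F_j(g) = f_j(g^{-1}x_0)$ lies in $A_{\lambda_j}$ and is invariant under left translations by~$H$. For $\eta \in \mathfrak X(T)$, let
\[
\mathcal N_\eta \subset \CC(G/U)[s]F^s
\]
be the space of expressions $\varphi(s)F^s$ in which all coefficients of $\varphi$ have degree~$\eta$. For integer~$s$, such an expression is a function of degree $\eta + \lambda(s)$. Both $\mathfrak g$ and $H$ act $S$-linearly on~$\mathcal N_\eta$, and $F^s$ is $H$-fixed. By a \textit{submodule} of $\mathcal N_\eta$ we mean a $\Ug[s]$-submodule.

\subsection{Equations on the basic affine space}

Fix a strictly dominant weight $\omega$ and a basis $y_1, \ldots, y_n$ of~$A_\omega$. The sets $Y_i = \lbrace y_i \ne 0 \rbrace$ form an affine open cover of $G/U$, and $\CC[Y_i] = A[1/y_i]$. The vector fields coming from $\mathfrak g$ generate the tangent sheaf of $G/U$, whence $\DD(Y_i) = \CC[Y_i] \cdot \Ug$.

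\begin{lemma} \label{lemma_global}
Let $\eta$ be a dominant weight, $\mathcal M \subset \mathcal N_\eta$ a submodule, and $\psi \in \mathcal N_\eta$. Suppose that $\psi \in \DD(Y_i)\mathcal M$ for all~$i$. Then $c\psi \in \mathcal M$ for some positive polynomial~$c$.
\end{lemma}

\begin{proof}
Since $\DD(Y_i)\mathcal M = A[1/y_i]\mathcal M$, the ideal $\lbrace a \in A \mid a\psi \in A\mathcal M \rbrace$ contains a power of each~$y_i$. It therefore contains $A_\nu$ for $\nu = m\omega$ with $m$ large. Comparing degrees, we get $A_\nu\psi \subset A_\nu\mathcal M$. Thus, for a basis $a_1, \ldots, a_d$ of~$A_\nu$, there are $\psi_{ij} \in \mathcal M$ with $a_i\psi = \sum_j a_j\psi_{ij}$. Applying Lemma~\ref{lemma_Casimir} for every $s \in (\ZZ^+)^p$, we obtain
\[
c_\nu(\eta + \lambda(s))\,\psi = \sum_{i,j} u_{ij}(\eta + \lambda(s))\,\psi_{ij} \in \mathcal M.
\]
As $\eta$ and all $\lambda_j$ are dominant, the polynomial $c_\nu(\eta + \lambda(s))$ is positive by~(\ref{eqn_c}).
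\end{proof}

\begin{proposition} \label{prop_GU}
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{prop_GU_a}
There is a positive polynomial $b$ such that $b(s)A_\lambda F^s \subset \Ug[s]F^{s + \one}$.

\item \label{prop_GU_b}
Every nonzero submodule of $\mathcal N_0$ contains $q(s)F^s$ for some nonzero $q \in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{prop_GU_a}) Put $\mathcal M = \Ug[s]F^{s + \one} \subset \mathcal N_\lambda$. By Theorem~\ref{thm_SG}, there is a positive polynomial $b_0$ with $b_0F^s \in \DD(Y_i)\mathcal M$ for all~$i$. Now apply Lemma~\ref{lemma_global} to the elements $b_0aF^s \in \mathcal N_\lambda$, where $a$ runs over a basis of~$A_\lambda$.

(\ref{prop_GU_b}) Let $\mathcal M \subset \mathcal N_0$ be a nonzero submodule and fix~$i$. Then $\DD(Y_i)\mathcal M$ contains an element $\varphi F^s$ with $0 \ne \varphi \in \CC[Y_i][s]$. Put $Y = \lbrace F^\one \ne 0 \rbrace \subset Y_i$. Since $Y$ is smooth, irreducible, and affine, $\CC(s) \otimes \CC[Y]$ is a simple module over $\CC(s) \otimes \DD(Y)$. Conjugation by $F^s$ is an automorphism of the latter ring, so some element of this ring sends $\varphi F^s$ to~$F^s$. Clearing denominators, we find that $\DD(Y_i)\mathcal M$ contains a nonzero $S$-multiple of $F^{s + m\one}$ for some $m \ge 0$. By $m$ applications of Theorem~\ref{thm_SG}, it contains a nonzero $S$-multiple of~$F^s$. The same multiple can be chosen for all~$i$, and Lemma~\ref{lemma_global} completes the proof.
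\end{proof}

\subsection{Distributions at a point}

Let $M$ be the space of linear forms on the local ring of $O$ at $x_0$ that vanish on a power of the maximal ideal. It is a $(\mathfrak g, H)$-module generated by the evaluation $\delta_0$ at~$x_0$, and $M \cong \Ug / \Ug\mathfrak h$, where $\mathfrak h$ is the Lie algebra of~$H$. The algebra $Z$ acts on $M$ by $\delta \mapsto \delta \circ z$, and this action commutes with $\mathfrak g$ and~$H$.

We recall the standard description of equivariant operators on a homogeneous space. If $V$ is a finite-dimensional $G$-module and $Q \in (M \otimes V)^H$, then the formula
\begin{equation} \label{eqn_operator}
(\widetilde Q\varphi)(g^{-1}x_0) = g^{-1}\, Q(g \cdot \varphi)
\end{equation}
defines a $G$-equivariant differential operator $\widetilde Q$ from functions on $O$ to $V$-valued functions on~$O$, and all such operators arise in this way. In particular, $M^H = \delta_0 \circ Z$.

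Since $\mathfrak h$ annihilates~$F^s$, there is a $(\mathfrak g, H)$-homomorphism $\Psi \colon M \to \mathcal N_0$ with $\Psi(\delta_0) = F^s$. For $s \in (\ZZ^+)^p$, the function $\Psi(\delta)$ is given by
\begin{equation} \label{eqn_Psi}
g \mapsto \delta(g \cdot f^s).
\end{equation}
Indeed, this holds for $\delta = \delta_0$, and both functions depend $\mathfrak g$-equivariantly on~$\delta$. Formula~(\ref{eqn_Psi}) shows that $\Psi$ is $Z$-linear. It also shows that $\Psi$ is injective, because the functions $g \cdot f^s$ span~$\CC[X]$. We need injectivity to persist after extension of scalars.

\begin{proposition} \label{prop_injective}
The $S$-linear map $\Psi_S \colon M \otimes_Z S \to \mathcal N_0$ induced by $\Psi$ is injective.
\end{proposition}

\begin{proof}
Let $K \subset L \subset \CC(s)$ be the fraction fields of $Z \subset \CC[\mathfrak a] \subset S$, and put $M_K = M \otimes_Z K$. Since $\Psi$ is injective, $M$ has no $Z$-torsion. As $S$ is free over~$Z$, the module $M \otimes_Z S$ embeds in $M_K \otimes_K \CC(s)$. It thus suffices to show that the latter is a simple $(\mathfrak g, H)$-module over~$\CC(s)$.

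Let $\mathcal E$ (resp.~$\mathcal E_0$) be the span of $\Ug F^s$ over $\CC(s)$ (resp. over~$L$). By Proposition~\ref{prop_GU}(\ref{prop_GU_b}), the module $\mathcal E$ is simple. If $m \in \ZZ^p$ and $\lambda(m) = 0$, then $f^m$ and $F^m$ are constant. Hence the logarithmic differential $\sum_j s_j\, dF_j/F_j$ depends only on~$\lambda(s)$, and so $\mathcal E_0 \subset (L \otimes \CC(G/U))F^s$. It follows that $\mathcal E = \mathcal E_0 \otimes_L \CC(s)$, and therefore $\mathcal E_0$ is simple over~$L$.

Now regard $\mathcal E_0$ as a $(\mathfrak g, H)$-module over~$K$, and let $l_1, \ldots, l_r$ be a basis of the finite extension $L/K$. The elements $l_iF^s$ generate~$\mathcal E_0$, so $\mathcal E_0$ has a maximal proper submodule~$\mathcal E_1$. The intersection $\bigcap_i l_i^{-1}\mathcal E_1$ is a proper $L$-stable submodule, hence it is zero. Thus $\mathcal E_0$ embeds in $(\mathcal E_0/\mathcal E_1)^r$ and is semisimple over~$K$. The same is then true of its submodule $M_K$.

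An endomorphism of $M_K$ is determined by the image of~$\delta_0$, which must lie in $(M_K)^H = K\delta_0$. So $M_K$ is semisimple with endomorphism ring~$K$, hence simple. By the density theorem, it remains simple over every extension of~$K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_BS}}

We first construct an operator on $O$ and then make it regular on~$X$.

\textit{Step}~1. Put $V = R_\lambda$, with highest weight vector~$f^\one$. The $V$-valued function $e(g) = g \cdot f^\one$ has coordinates in~$A_\lambda$ and is invariant under the diagonal action of~$G$. Take $b$ as in Proposition~\ref{prop_GU}(\ref{prop_GU_a}) and replace $s$ by $s - \one$. Since the image of $\Psi_S$ is $\Ug[s]F^s$, we obtain an element $Q \in (M \otimes_Z S) \otimes V$ with
\[
(\Psi_S \otimes \mathrm{id})(Q) = b(s - \one)F^{s - \one}e.
\]
The right-hand side is $H$-invariant, hence so is $Q$ by Proposition~\ref{prop_injective}. Expanding $Q$ in a basis of $S$ over~$Z$, we get a finite sum $Q = \sum_k q_kQ_k$ with $q_k \in S$ and $Q_k \in (M \otimes V)^H$. By~(\ref{eqn_Psi}), for all $s \in (\ZZ^+)^p$ and $g \in G$ we have
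\[
\sum_k q_k(s + \one)\, Q_k(g \cdot f^{s + \one}) = b(s)\, f^s(g^{-1}x_0)\; g \cdot f^\one.
\]
In view of~(\ref{eqn_operator}), this means that
\[
\sum_k q_k(s + \one)\, \widetilde Q_k f^{s + \one} = b(s) f^s \otimes f^\one.
\]
Applying a linear form on $V$ that takes the value $1$ at~$f^\one$, we obtain $P \in \DD(O)[s]$ with $P(s)f^{s + \one} = b(s)f^s$.

\textit{Step}~2. By~(\ref{eqn_shifts}), there is $m \in \ZZ^+$ such that all coefficients of $P$ map $\CC[X]$ into the sum of the modules $R_\chi$ with $\langle v_E, \chi \rangle \ge -m$ for every $G$-stable prime divisor $E \subset X$. The polynomial
\[
z(\chi) = \prod_E\ \prod_{k=1}^m\ \prod_{w \in W_X} \bigl( \langle v_E, w * \chi \rangle + k \bigr)
\]
defines an element $z \in Z$ by Theorem~\ref{thm_Knop}. It annihilates $R_\chi$ whenever $-m \le \langle v_E, \chi \rangle \le -1$ for some~$E$. By~(\ref{eqn_divisors}), the coefficients of $zP$ preserve $\CC[X]$, that is, $zP \in \DD(X)[s]$. We have
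\[
zP(s)f^{s + \one} = z(\lambda(s))\, b(s)f^s.
\]
Each factor of $z(\lambda(s))$ has the form $k + \langle v_E, w * 0 \rangle + \sum_j \langle v_E, w\lambda_j \rangle s_j$. Since $\langle v_E, \lambda_j \rangle \ge 0$, Lemma~\ref{lemma_Weyl}(\ref{lemma_Weyl_a}) shows that $z(\lambda(s))$ is positive. \qed

\section{The description of \texorpdfstring{$\DD$}{D}-stable ideals}
\label{sec_ideals}

In this section $X$ is again an arbitrary multiplicity-free affine $G$-variety, and the notation is that of \S\,\ref{sec_MF}.

\subsection{Operators with short shifts}

Fix $\lambda, \mu \in \Gamma$ and put
\[
N = \lbrace \nu \in \Lambda \mid \|\nu\| \le \|\mu - \lambda\| \rbrace.
\]
This set is finite and $W_X$-stable. By Lemma~\ref{lemma_Weyl}(\ref{lemma_Weyl_b}), for $w \in W_X$ and $\nu \in N$ we have
\begin{equation} \label{eqn_separation}
w * \lambda + \nu \in W_X * \mu \quad \Longleftrightarrow \quad \nu = w(\mu - \lambda).
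\end{equation}

\begin{definition}
An operator $P \in \DD(O)$ is a \textit{short operator from $\lambda$ to~$\mu$} if $\pr_\mu P|_{R_\lambda} \ne 0$ and $PR_\gamma \subset \bigoplus_{\nu \in N} R_{\gamma + \nu}$ for all~$\gamma$.
\end{definition}

\begin{lemma} \label{lemma_short}
Suppose that $R_\mu \subset \DD(X)R_\lambda$. Then
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{lemma_short_a}
the map $\DD(X) \to \Hom(R_\lambda, R_\mu)$, $P \mapsto \pr_\mu P|_{R_\lambda}$, is surjective;

\item \label{lemma_short_b}
$\DD(X)$ contains a short operator from $\lambda$ to~$\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{lemma_short_a}) The image is a nonzero $\Ug$-subbimodule, and $\Ug$ surjects onto each of $\End R_\lambda$ and $\End R_\mu$.

(\ref{lemma_short_b}) By~\cite{PRV}, the $G$-module $V(\mu) \otimes V(\lambda)^*$ contains the simple module with extremal weight $\mu - \lambda$. The map in~(\ref{lemma_short_a}) is $G$-equivariant, so this simple module lifts to a simple submodule $W \subset \DD(X)$. All weights of $W$ have norm at most $\|\mu - \lambda\|$. By~(\ref{eqn_shifts}), every nonzero element of $W$ is a short operator.
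\end{proof}

By Corollary~\ref{crl_normal}, this lemma applies to the normalization $\widetilde X$ for all $\lambda$ and~$\mu$.

\subsection{The main theorem}

\begin{theorem} \label{thm_main}
For $\lambda, \mu \in \Gamma$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{main1}
$R_\mu \subset \DD(X)R_\lambda$.

\item \label{main2}
For every $w \in W_X$, the point $w * \lambda$ does not lie in $\overline{\Omega(w(\mu - \lambda))}$.

\item \label{main3}
$E_\Phi(w * \lambda) \subset E_\Phi(w * \mu)$ for every $w \in W_X$ and every face $\Phi$ of\,~$\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{main2})$\Leftrightarrow$(\ref{main3}) Since $w * \lambda + w(\mu - \lambda) = w * \mu$, this is Lemma~\ref{lemma_Omega}.

(\ref{main2})$\Rightarrow$(\ref{main1}) Let $P \in \DD(\widetilde X)$ be a short operator from $\lambda$ to~$\mu$. Consider the closed set
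\[
Y = \bigcup_{\nu \in N} \lbrace (\gamma, \gamma + \nu) \mid \gamma \in \overline{\Omega(\nu)} \rbrace \subset \mathfrak a \times \mathfrak a.
\]
By~(\ref{eqn_separation}) and condition~(\ref{main2}), it does not meet the $(W_X \times W_X)$-orbit of $(\lambda, \mu)$. Theorem~\ref{thm_Knop} thus provides elements $z_i, z_i' \in Z$ such that the polynomial $h(\gamma, \gamma') = \sum_i z_i(\gamma)z_i'(\gamma')$ vanishes on $Y$ and $h(\lambda, \mu) \ne 0$. The operator $P_1 = \sum_i z_i'Pz_i$ satisfies
\[
\pr_{\gamma'} P_1|_{R_\gamma} = h(\gamma, \gamma') \pr_{\gamma'} P|_{R_\gamma}
\]
for all $\gamma, \gamma'$. This is zero when $\gamma \in \Gamma$ and $\gamma' \notin \Gamma$, so $P_1 \in \DD(X)$. It is nonzero for $(\gamma, \gamma') = (\lambda, \mu)$. As $\DD(X)R_\lambda$ is $G$-stable, it contains~$R_\mu$.

(\ref{main1})$\Rightarrow$(\ref{main2}) By Lemma~\ref{lemma_short}(\ref{lemma_short_b}), there is a short operator $P \in \DD(X)$ from $\lambda$ to~$\mu$. For $P' \in \DD(\widetilde X)$, $\gamma \in \Gamma$, and $\nu \in N$, put
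\[
t(\gamma, \nu) = \tr (\pr_\gamma P' \pr_{\gamma + \nu} P|_{R_\gamma}) / \dim R_\gamma.
\]
Since $P$ preserves $\CC[X]$, we have $t(\gamma, \nu) = 0$ for $\gamma \in \Omega(\nu)$. Lemma~\ref{lemma_short}(\ref{lemma_short_a}), applied to $\widetilde X$ with $\lambda$ and $\mu$ interchanged, allows us to choose $P'$ so that $t(\lambda, \mu - \lambda) \ne 0$.

By~(\ref{eqn_separation}), there is $z \in Z$ with $z(\mu) = 1$ and $z(\lambda + \nu) = 0$ for all $\nu \in N \setminus \lbrace \mu - \lambda \rbrace$. For $k \ge 0$, put $\tau_k = (P'z^kP)^\natural \in Z$. Formula~(\ref{eqn_trace}) yields
\begin{equation} \label{eqn_tau}
\tau_k(\gamma) = \sum_{\nu \in N} t(\gamma, \nu)\, z(\gamma + \nu)^k \quad \text{for all } \gamma \in \Gamma.
\end{equation}

Now fix $w \in W_X$, and put $\nu_0 = w(\mu - \lambda)$ and $n = |N| - 1$. Define polynomials $e_0, \ldots, e_n$ and $q$ on $\mathfrak a$ by
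\[
\prod_{\nu \in N \setminus \lbrace \nu_0 \rbrace} (y - z(\gamma + \nu)) = \sum_{k=0}^n e_k(\gamma)y^k, \qquad q = \sum_{k=0}^n e_k\tau_k.
\]
For $\gamma \in \Gamma$, it follows from~(\ref{eqn_tau}) that
\[
q(\gamma) = t(\gamma, \nu_0) \prod_{\nu \in N \setminus \lbrace \nu_0 \rbrace} \bigl( z(\gamma + \nu_0) - z(\gamma + \nu) \bigr).
\]
Hence $q$ vanishes on $\Omega(\nu_0)$. On the other hand, $z(w * \lambda + \nu) = z(\lambda + w^{-1}\nu) = 0$ for $\nu \in N \setminus \lbrace \nu_0 \rbrace$, so $e_k(w * \lambda) = 0$ for $k < n$. Using the invariance of $\tau_n$ and~(\ref{eqn_tau}), we get
\[
q(w * \lambda) = \tau_n(w * \lambda) = \tau_n(\lambda) = t(\lambda, \mu - \lambda) \ne 0.
\]
Thus $w * \lambda \notin \overline{\Omega(\nu_0)}$.
\end{proof}

We write $\lambda \preceq \mu$ if the conditions of Theorem~\ref{thm_main} hold. This is a preorder on~$\Gamma$. A subset $\Delta \subset \Gamma$ is an \textit{upper set} if $\lambda \in \Delta$ and $\lambda \preceq \mu$ imply $\mu \in \Delta$.

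\begin{corollary} \label{crl_finite}
The map $\Delta \mapsto \bigoplus_{\lambda \in \Delta} R_\lambda$ is a bijection between the upper sets of\, $\Gamma$ and the $\DD$-stable ideals of\, $\CC[X]$. There are only finitely many of them. In particular, $\CC[X]$ has finite length over~$\DD(X)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm_main}, since $\DD$-stable ideals are sums of modules~$R_\lambda$. For the second one, fix $w$ and~$\Phi$. For every $\lambda \in \Gamma$, the set $E_\Phi(w * \lambda)$ is a union of cosets of $\ZZ\Phi$ contained in $\lbrace \delta \in \CC\Phi \mid w * 0 + \delta \in \Lambda \rbrace$. The latter set is empty or a coset of $\Lambda \cap \CC\Phi$, and $\ZZ\Phi$ has finite index in $\Lambda \cap \CC\Phi$. So $E_\Phi(w * \lambda)$ takes finitely many values as $\lambda$ varies, and the preorder has finitely many equivalence classes.
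\end{proof}

\section{Applications and examples}
\label{sec_applications}

\subsection{A criterion for \texorpdfstring{$\DD$}{D}-simplicity}

\begin{theorem} \label{thm_criterion}
For a multiplicity-free affine $G$-variety $X$ with weight monoid~$\Gamma$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{crit1}
$X$ is $\DD$-simple.

\item \label{crit2}
The set $W_X * 0$ does not meet $\overline{\Gamma^\sat \setminus \Gamma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_Knop}, condition~(\ref{crit2}) means that some $z \in Z$ maps $\CC[\widetilde X]$ into $\CC[X]$ and fixes the constant function~$1$.

(\ref{crit1})$\Rightarrow$(\ref{crit2}) Choose a nonzero $f \in \CC[X]$ with $f\,\CC[\widetilde X] \subset \CC[X]$ and an operator $P \in \DD(X)$ with $Pf = 1$. The operator $\varphi \mapsto P(f\varphi)$ maps $\CC[\widetilde X]$ into $\CC[X]$ and fixes~$1$. Its projection to $Z$ has the same two properties.

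(\ref{crit2})$\Rightarrow$(\ref{crit1}) Let $0 \ne f \in \CC[X]$. By Corollary~\ref{crl_normal}, there is $P \in \DD(\widetilde X)$ with $Pf = 1$. Then $zP \in \DD(X)$ and $zPf = 1$.
\end{proof}

\subsection{Degenerations}

Alexeev and Brion~\cite{AB} constructed a moduli scheme $\mathrm M_\Gamma$ on which a torus acts with finitely many orbits. These orbits correspond to the isomorphism classes of multiplicity-free affine $G$-varieties with weight monoid~$\Gamma$. By a result of Avdeev and Cupit-Foutou \cite[\S\,4.3]{ACF}, the orbit of $Y$ lies in the closure of the orbit of $X$ if and only if $\Sigma_Y \subset \Sigma_X$.

\begin{corollary} \label{crl_moduli}
The length of\, $\CC[X]$ over $\DD(X)$ is a lower semicontinuous function on the closed points of\, $\mathrm M_\Gamma$. In particular, the $\DD$-simple varieties form a closed subset.
\end{corollary}

\begin{proof}
If $\Sigma_Y \subset \Sigma_X$, then $W_Y \subset W_X$ and $\rho_Y = \rho_X$. By Theorem~\ref{thm_main}, weights that are equivalent for $X$ are then equivalent for~$Y$. The length is the number of equivalence classes.
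\end{proof}

This closed subset need not be open, see Example~\ref{exm_nonnormal}.

\subsection{Spherical varieties that are not affine}

\begin{corollary} \label{crl_sections}
Let $X$ be any spherical $G$-variety and let $D$ be a Weil divisor on $X$ with $H^0(X, \mathcal O_X(D)) \ne 0$. Then $H^0(X, \mathcal O_X(D))$ is a simple module over the ring of global differential operators of the sheaf $\mathcal O_X(D)$. If $X$ is complete, then every endomorphism of this space is induced by a differential operator.
\end{corollary}

\begin{proof}
Let $X'$ be the smooth locus of~$X$. By Chow's lemma and the normality of~$X$, there is a quasi-projective open subset $X'' \subset X'$ whose complement in $X$ has codimension at least~$2$. Choose a line bundle $\mathcal L$ on $X'$ that is ample on~$X''$. After replacing $G$ with a finite cover, we may assume that $\mathcal L$ and $\mathcal O_{X'}(D)$ are $G$-linearized. Then
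\[
Y = \Spec_{X'} \bigoplus_{(i,j) \in \ZZ^2} \mathcal O_{X'}(iD) \otimes \mathcal L^j
\]
is a spherical variety for $G \times (\CC^\times)^2$. Hence $\CC[Y]$ is finitely generated and $\widehat Y = \Spec \CC[Y]$ is an affine spherical variety. The preimage $Y''$ of $X''$ is quasi-affine and $\CC[Y''] = \CC[Y]$, so $Y''$ is an open subset of~$\widehat Y$.

The space $H^0(X, \mathcal O_X(D))$ is the component of $\CC[Y]$ of bidegree $(1,0)$. Let $\varphi \ne 0$ and $\varphi'$ be two of its elements. By Corollary~\ref{crl_normal}, there is $P \in \DD(\widehat Y)$ with $P\varphi = \varphi'$, and we may replace $P$ with its component of bidegree $(0,0)$. The restriction of $P$ to $Y''$ then induces a differential operator on $\mathcal O_{X''}(D)$. It extends to $\mathcal O_X(D)$, which is the direct image of that sheaf. The last claim follows from Burnside's theorem.
\end{proof}

\subsection{Examples}

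In both examples, $G = \SO_n \times \CC^\times$ with $n \ge 3$. We let $q$ be the invariant quadratic form on $\CC^n$ and $\mathcal H_a$ the simple $\SO_n$-module of harmonic polynomials of degree~$a$.

\begin{example}
For $k \ge 2$, consider the normal hypersurface
\[
Y_k = \lbrace q(x) = t^k \rbrace \subset \CC^n \times \CC,
\]
which has a singularity of type $\mathsf A_{k-1}$. Let $\CC^\times$ act so that $\deg x_i = k$ and $\deg t = 2$. Then $\CC[Y_k] = \bigoplus_{a,b \ge 0} \mathcal H_at^b$ is multiplicity-free. Hence $Y_k$ is $\DD$-simple.
\end{example}

\begin{example} \label{exm_nonnormal}
Let $m \ge 3$ be odd and $X = \lbrace y^2 = q(x)^m \rbrace$. Its normalization is~$Y_2$, with $y = t^m$, and we now let $\CC^\times$ act so that $\deg x_i = \deg t = 1$. Denote the highest weight of $\mathcal H_at^b$ by $(a,b)$ and put $\Xi = 2\ZZ^+ + m\ZZ^+$. Then
\[
\Gamma = \ZZ^+ \times \Xi, \qquad \Gamma^\sat = \ZZ^+ \times \ZZ^+.
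\]
There is one spherical root, which is proportional to the highest weight $\varepsilon$ of the $\SO_n$-module~$\CC^n$. As $\rho_X = (n-2)\varepsilon/2$, the nontrivial element $r \in W_X$ acts by
\[
r * (a,b) = (2 - n - a,\ 2a + b + n - 2).
\]
The closure of $\Gamma^\sat \setminus \Gamma$ is the union of the lines $b = 1, 3, \ldots, m - 2$. By Theorem~\ref{thm_criterion}, $X$ fails to be $\DD$-simple exactly when $n$ is odd and $n \le m$.

Assume that this is the case. The only set $E_\Phi(w * \lambda)$ that depends on $\lambda = (a,b) \in \Gamma$ is the one with $w = r$ and $\Phi = \ZZ^+ \times \lbrace 0 \rbrace$. It equals $\ZZ\Phi$ if $2a + b + n - 2 \in \Xi$ and is empty otherwise. By Theorem~\ref{thm_main}, there is exactly one nonzero proper $\DD$-stable ideal~$J$, and
\[
\CC[X]/J \cong \bigoplus_{a + j \le (m-n)/2} \mathcal H_a q^j.
\]

The family $\lbrace q(x) = cu,\ y^2 = u^m \rbrace$ with parameter $c$ degenerates $X$ to the product of a quadratic cone and a cuspidal curve. This product has weight monoid $\Gamma$ and no spherical roots, so it is $\DD$-simple for all $n$ and~$m$.
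\end{example}

\begin{remark}
Our proof of Theorem~\ref{thm_BS} uses the $B$-semi-invariance of the functions $f_j$ in an essential way. It would be interesting to know whether the theorem, including the positivity of~$b$, holds for arbitrary regular functions on an affine spherical variety.
\end{remark}

\end{document}
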